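\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sy}{\mathrm{Sp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\def\nor#1#2{{\bf N}_{{#1}}({{#2}})}
\def\cent#1#2{{\bf C}_{{#1}}({{#2}})}
\begin{document}
\title[Lattices of height two]{Lattices of height two in finite twisted wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{M}_n$ be the lattice of height two with $n$ atoms. A long-standing problem asks for which $n$ this lattice is an interval in the subgroup lattice of a finite group. Three infinite families of such $n$ are known, the last two found by Lucchini in 1994, and the smallest undecided values have been $16$, $23$ and $35$. We prove that $\mathcal{M}_n$ is an interval whenever $n=2^k+3$. This settles the case $n=35$ and infinitely many other open cases. The examples are twisted wreath products, built from the action of a unitary group in characteristic $2$ on the exterior square of its natural module. As an application, the same lattices are congruence lattices of finite algebras and lattices of intermediate subfactors.
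\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a subgroup $H$ of a finite group $G$, let
$$\mathcal{O}_G(H):=\{K\mid H\le K\le G\}$$
be the \emph{overgroup lattice} of $H$ in $G$. P\'alfy and Pudl\'ak~\cite{PP} proved that all finite lattices are congruence lattices of finite algebras if and only if all finite lattices are overgroup lattices in finite groups. A recent preprint~\cite{OAI} shows that these two statements are false. It remains to understand which lattices do occur.

The classical test case is the lattice $\mathcal{M}_n$, consisting of a minimum, a maximum and $n$ pairwise incomparable elements. Call $n$ \emph{representable} if $\mathcal{M}_n\cong\mathcal{O}_G(H)$ for some finite group $G$ and some $H\le G$. The subspaces of a plane over a finite field show that $r+1$ is representable for every prime power $r$. Feit~\cite{Feit} found the first value $n\ge3$ not of this form: both $\mathcal{M}_7$ and $\mathcal{M}_{11}$ occur in $\Alt(31)$, see also~\cite{Pa88}. In 1994 Lucchini~\cite{Lu} added two infinite families. As far as we know, the list of values known to be representable has since then been
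\begin{equation}\label{eq:list}
1,\quad 2,\quad r+1,\quad r+2,\quad \frac{r^t+1}{r+1}+1\qquad(r\textrm{ a prime power},\ t\textrm{ an odd prime}).
\end{equation}
The first positive integers missing from~\eqref{eq:list} are $16$, $23$ and $35$. Baddeley and Lucchini~\cite{BL} reduced the search for further values to questions on finite simple groups, and Basile~\cite{Bas} proved that alternating and symmetric groups $G$ give none. We refer to~\cite{Pa19} for a survey.

We show that the list~\eqref{eq:list} omits infinitely many representable values, and that $35$ is one of them.

\begin{theorem}\label{thrm:main}
Let $q=2^f$ with $f\ge1$. Let $d\ge 18$ be an integer with $d\equiv 2\pmod 4$ and $d\equiv 1\pmod{q+1}$, and let $m:=d(d-1)/2$. Consider the groups
$$R:=\Sy_d(q)\ <\ T:=\SU_d(q)\ <\ S:=\PSU_m(q),$$
where $T$ is embedded in $S$ through the exterior square of its natural module. Let $G=T^{|S:R|}\rtimes S$ be the twisted wreath product defined by the conjugation action of $R$ on $T$. Then
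$$\mathcal{O}_G(S)\cong\mathcal{M}_{2q+3}.$$
\end{theorem}

As $q+1$ is odd, a suitable $d$ exists for every $q$. For instance, $\mathcal{M}_{35}$ arises from
$$\Sy_{18}(16)<\SU_{18}(16)<\PSU_{153}(16).$$

The construction resembles two features of the classification of Boolean overgroup lattices in alternating and symmetric groups by Lucchini, Moscatiello, Palcoux and Spiga~\cite{LMPS}, although none of their theorems is needed. First, in~\cite[Section~9]{LMPS} the overgroups of a wreath product are read off from the invariant partitions of its coordinates, and hence from the overgroups of a point stabilizer in the top group. Second, in~\cite[Theorem~1.1~(10)]{LMPS} a subgroup of $\Alt(24)$ fixing a point lies in two copies of $M_{24}$, which are interchanged by an outer automorphism of $\Alt(24)$. Similar features appear here, with a unitary group in place of the alternating group. The subgroup $R$ fixes a non-singular vector. It is centralized by a dihedral group of order $2(q+1)$ of automorphisms of $S$, and this group permutes regularly the embeddings of $T$ in $S$ that fix $R$. Each embedding gives one atom of $\mathcal{O}_G(S)$, and $R$ gives one more.

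The use of twisted wreath products in this problem is well established, see~\cite{Asch,Bad,BL,Bor,Pa19}, and Section~\ref{sec:twisted} is an adaptation of that method. The number $q+1$ is already visible in Lucchini's values. What is new here is the triple $(R,T,S)$, together with the proof that it yields exactly $2q+3$ atoms and nothing else.

In Section~\ref{sec:normalized} we study the subgroups of $S$ normalized by $R$, and in Section~\ref{sec:embeddings} we count the embeddings. Theorem~\ref{thrm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:application} contains the proof of the following consequence.

\begin{theorem}\label{thrm:appl}
Let $n=2^k+3$ with $k\ge2$. Then $\mathcal{M}_n$ is isomorphic to
\begin{enumerate}
\item\label{appl1} an interval in the subgroup lattice of a finite group,
\item\label{appl2} the congruence lattice of a finite algebra,
\item\label{appl3} the lattice of intermediate subfactors of an irreducible subfactor of finite index.
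\end{enumerate}
Moreover, if $k\ne3$ and $k$ is not a power of $2$, then $n$ is not in the list~\eqref{eq:list}. This applies to $n=35,67,131,515,1027,\ldots$
\end{theorem}

Part~\eqref{appl3} concerns a problem of Watatani~\cite{Wat}. Xu~\cite{Xu} realized $\mathcal{M}_n$ by subfactors for every even $n$, whereas the values above are odd. We do not determine all representable integers: in particular, we leave $16$ and $23$ undecided.

\tableofcontents

\section{Notation, terminology and basic facts}\label{sec:basic}

Throughout, $q$, $f$, $d$ and $m$ are as in Theorem~\ref{thrm:main}. The congruences on $d$ give
\begin{equation}\label{eq:arith}
d/2\textrm{ is odd},\qquad \gcd(d,q+1)=1,\qquad q+1\textrm{ divides }m.
\end{equation}
We write $\F:=\F_{q^2}$ and $\bar\lambda:=\lambda^q$ for $\lambda\in\F$, and we let $\K$ be an algebraic closure of $\F$. Maps act on the left. We say that a subgroup is \emph{$R$-invariant} if it is normalized by $R$.

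\subsection{The groups $R$ and $T$}
Let $\beta$ be a non-degenerate alternating form on $W_0:=\F_q^d$, with symplectic basis $e_1,e_1',\ldots,e_{d/2},e_{d/2}'$. Extend $\beta$ bilinearly to $W:=\F\otimes_{\F_q} W_0$. For a vector or a matrix $x$, let $\bar x$ be obtained by conjugating its entries with respect to this basis. Since the characteristic is $2$,
$$(x,y):=\beta(x,\bar y)$$
is a non-degenerate Hermitian form on $W$. We take $T:=\SU(W)$ and $R:=\Sy(W_0)=\{t\in T\mid \bar t=t\}$. Squaring all matrix entries defines an automorphism $\phi$ of $T$ leaving $R$ invariant. It has order $2f$ on $T$ and order $f$ on $R$, and $\phi^f(t)=\bar t$.

Bearing~\eqref{eq:arith} in mind, the following is contained in~\cite[Theorems~2.1.3, 2.1.4, 5.1.4 and~5.2.2]{KL}; for the generation by transvections see~\cite[Chapters~8 and~10]{Tay}.

\begin{fact}\label{fact1}{\rm
Let $X\in\{R,T\}$. Then $X$ is a non-abelian simple group with trivial Schur multiplier, $X$ is generated by its transvections, and $\Aut(X)=\Inn(X)\langle\phi\rangle$. Every proper subgroup of $R$ has index greater than $q^{d-2}$.}
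\end{fact}

\subsection{The exterior square and the group $S$}
Let $V:=\Lambda^2W$. This space has dimension $m$ and carries the non-degenerate Hermitian form
$$(x\wedge y,z\wedge w):=(x,z)(y,w)-(x,w)(y,z).$$
Let $Z$ be the group of scalars in $\SU(V)$, which has odd order $q+1$, and let $S:=\SU(V)/Z$. The natural action of $T$ on $V$ is a homomorphism $\rho:T\to\SU(V)$. As $T$ is simple, $\rho$ induces an embedding of $T$ in $S$, and we identify $R$ and $T$ with their images in $S$.

Let $V_1$ be the subspace spanned by $\sum_i e_i\wedge e_i'$, and let $V_0$ be the kernel of the linear form $x\wedge y\mapsto\beta(x,y)$. Both are $R$-submodules, and $V_1$ is trivial. Since $d/2$ is odd,
$$V=V_1\oplus V_0.$$

Given a module $U$ for $R$ or for $T$, we write $U^{[i]}$ for its twist by $\phi^i$. The next fact follows from Steinberg's theorems on modules in the defining characteristic, together with the list of irreducible modules of small dimension; see~\cite[Theorems~5.4.1 and~5.4.5, Propositions~5.4.11 and~5.4.13, Table~5.4.A]{KL}.

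\begin{fact}\label{fact2}{\rm
\begin{enumerate}
\item\label{mod1} Every non-trivial irreducible $\K R$-module has dimension at least $d$.
\item\label{mod2} The $R$-module $V_0$ is absolutely irreducible, and $V_0^{[i]}\cong V_0$ if and only if $f$ divides $i$.
\item\label{mod3} The $T$-modules $V^{[0]},\ldots,V^{[2f-1]}$ are absolutely irreducible and pairwise non-isomorphic. Every irreducible $\K T$-module $U$ with $d<\dim U\le m$ is isomorphic to $\K\otimes V^{[i]}$ for some $i$.
\end{enumerate}}
\end{fact}

We also need the Schreier conjecture, which is a consequence of the classification of the finite simple groups; see~\cite[Theorem~7.1.1]{GLS}.

\begin{fact}\label{fact3}{\rm
The outer automorphism group of a finite non-abelian simple group is solvable.}
\end{fact}

\subsection{Preliminary lemmas}

\begin{lemma}\label{l:lift}
Let $X$ be one of $R$, $T$ and $R\times R$. Every homomorphism $X\to S$ lifts to a unique homomorphism $X\to\SU(V)$.
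\end{lemma}
\begin{proof}
By Fact~\ref{fact1}, $X$ is perfect and has trivial Schur multiplier. Hence every central extension of $X$ splits, and a lift exists. Two lifts differ by a homomorphism $X\to Z$, which is trivial.
\end{proof}

\begin{lemma}\label{l:small}
Every action of $R$ on a set of cardinality at most $2fm^2$ is trivial.
\end{lemma}
\begin{proof}
As $d\ge18$, we have $2^{d-1}>d^4$. Thus $q^{d-2}\ge f2^{d-2}>fd^4/2>2fm^2$, and Fact~\ref{fact1} applies.
\end{proof}

\begin{lemma}\label{l:submodules}
The $R$-submodules of $V$ are $0$, $V_1$, $V_0$ and $V$, and they are all non-degenerate. The $R$-submodules of $\K\otimes V$ are obtained from these by extending scalars.
\end{lemma}
\begin{proof}
The modules $V_1$ and $V_0$ are absolutely irreducible and non-isomorphic, which gives the lists of submodules. Now $V_1^\perp$ is a submodule of dimension $m-1$, so $V_1^\perp=V_0$. Therefore $V_1$ and $V_0$ are non-degenerate.
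\end{proof}

\section{Intervals in twisted wreath products}\label{sec:twisted}

In this section only, $R<T\le S$ are arbitrary finite groups with $R$ and $T$ non-abelian simple. Let
$$B:=\{b:S\to T\mid b(xy)=y^{-1}b(x)y,\ \forall x\in S,\ \forall y\in R\},$$
with pointwise multiplication. The group $S$ acts on $B$ by $(s\cdot b)(x):=b(s^{-1}x)$, and $G:=B\rtimes S$ is the \emph{twisted wreath product}. By Dedekind's law, $K\mapsto K\cap B$ is an isomorphism from $\mathcal{O}_G(S)$ to the lattice of $S$-invariant subgroups of $B$.

A triple $(L,F,\theta)$ is called \emph{admissible} if $L\in\{R,T\}$, $R\le F\le S$, and $\theta:F\to\Aut(L)$ is a homomorphism extending the conjugation action $\iota:R\to\Aut(L)$. For such a triple, set
$$B(L,F,\theta):=\{b:S\to L\mid b(xy)=\theta(y)^{-1}(b(x)),\ \forall x\in S,\ \forall y\in F\}.$$
This is an $S$-invariant subgroup of $B=B(T,R,\iota)$. The values of its elements can be prescribed freely on a left transversal of $F$ in $S$. Hence $B(L,F,\theta)\cong L^{|S:F|}$. It also follows that the subgroup determines the triple: $L$ is the set of values $b(1)$, the group $F$ consists of those $y\in S$ for which $b(1)=1$ always implies $b(y)=1$, and $\theta(y)$ is the map $b(y)\mapsto b(1)$.

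The next lemma is a standard description of invariant subdirect subgroups, compare~\cite{BL,Pa19}. We include its proof for completeness.

\begin{lemma}\label{l:strips}
Suppose that $1$, $R$ and $T$ are the only $R$-invariant subgroups of $T$. Then every non-trivial $S$-invariant subgroup $U$ of $B$ equals $B(L,F,\theta)$ for some admissible triple.
\end{lemma}
\begin{proof}
Let $L:=\{b(1)\mid b\in U\}$. As $b(x)=(x^{-1}\cdot b)(1)$, evaluation at any $x\in S$ maps $U$ onto $L$. In particular $L\ne1$. For $y\in R$ we have $b(y)=y^{-1}b(1)y$, so $L$ is $R$-invariant. Thus $L\in\{R,T\}$.

For $x\in S$, let $U_x:=\{b\in U\mid b(x)=1\}$. Then $U/U_x\cong L$ and $s\cdot U_x=U_{sx}$. Therefore $F:=\{y\in S\mid U_y=U_1\}$ is a subgroup of $S$ containing $R$, and there are exactly $|S:F|$ distinct subgroups $U_x$. They are normal in $U$, they intersect trivially, and their quotients are non-abelian simple. Hence $|U|=|L|^{|S:F|}$.

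For $y\in F$, the rule $b(y)\mapsto b(1)$, with $b\in U$, is a well-defined automorphism $\theta(y)$ of $L$. Applying it to $x^{-1}\cdot b$, we get $b(xy)=\theta(y)^{-1}(b(x))$ for all $b\in U$, $x\in S$ and $y\in F$. This identity shows that $\theta$ is a homomorphism extending $\iota$, and that $U\le B(L,F,\theta)$. The two groups have the same order, so they are equal.
\end{proof}

\begin{hypothesis}\label{hyp}{\rm
Let $\Psi$ be the set of homomorphisms $\psi:T\to S$ with $\psi(r)=r$ for every $r\in R$. Assume that
\begin{itemize}
\item[(a)] $R$ is a maximal subgroup of $T$,
\item[(b)] every non-trivial $R$-invariant subgroup of $S$ contains $R$, and
\item[(c)] $\nor SR=R$, and $\nor S{\psi(T)}=\psi(T)$ for every $\psi\in\Psi$.
\end{itemize}}
\end{hypothesis}

\begin{theorem}\label{thrm:criterion}
Assume Hypothesis~$\ref{hyp}$. Then $\mathcal{O}_G(S)\cong\mathcal{M}_{|\Psi|+1}$.
\end{theorem}
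\begin{proof}
By~(a) and~(b), Lemma~\ref{l:strips} applies. We list the admissible triples $(L,F,\theta)$, identifying $L$ with $\Inn(L)$. The kernel of $\theta$ is $R$-invariant and does not contain $R$, so $\theta$ is injective by~(b). Let $Y:=\theta^{-1}(L)$. Then $Y\unlhd F$ and $R\le\theta(Y)\le L$. By~(a), either $Y=R$, or $\theta(Y)=L=T$.

If $Y=R$, then $F\le\nor SR=R$. In this case the triple is $(R,R,\iota)$ or $(T,R,\iota)$.

If $\theta(Y)=T$, then the inverse of $\theta|_Y$ is an element $\psi$ of $\Psi$ with image $Y$. Now~(c) gives $F\le\nor SY=Y$, so the triple is $(T,\psi(T),\psi^{-1})$. Conversely, every $\psi\in\Psi$ is injective because $T$ is simple, and it gives an admissible triple of this form.

Thus the $S$-invariant subgroups of $B$ other than $1$ and $B$ are the $|\Psi|+1$ distinct subgroups
$$B_0:=B(R,R,\iota)\qquad\textrm{and}\qquad B_\psi:=B(T,\psi(T),\psi^{-1})\quad(\psi\in\Psi).$$
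It remains to see that they are pairwise incomparable. The groups $B_\psi$ all have the same order. None of them lies in $B_0$, because the elements of $B_0$ take their values in $R$. Finally, $B_0$ contains a function whose support is $R$, whereas the support of an element of $B_\psi$ is a union of left cosets of $\psi(T)$. Hence $B_0\nleq B_\psi$.
\end{proof}

\section{Subgroups of $S$ normalized by $R$}\label{sec:normalized}

We return to the groups of Section~\ref{sec:basic}, and we start verifying Hypothesis~\ref{hyp}. The first lemma explains the condition $d\equiv1\pmod{q+1}$.

\begin{lemma}\label{l:normalizers}
We have $\cent SR=1$, $\nor SR=R$ and $\nor ST=T$.
\end{lemma}
\begin{proof}
Let $g\in\SU(V)$ with $gZ\in\cent SR$. By the uniqueness in Lemma~\ref{l:lift}, $g$ centralizes $\rho(R)$. By Schur's lemma, $g$ acts as a scalar $\lambda$ on $V_1$ and as a scalar $\mu$ on $V_0$. As $V_0$ is non-degenerate, $\mu^{q+1}=1$, and so $\mu^m=1$ by~\eqref{eq:arith}. Therefore
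$$1=\det g=\lambda\mu^{m-1}=\lambda\mu^{-1}.$$
Thus $g\in Z$, and $\cent SR=1$.

Now let $X\in\{R,T\}$ and let $g\in \SU(V)$ with $gZ\in\nor SX$. By Fact~\ref{fact1}, after multiplying $g$ by an element of $\rho(X)$, we may suppose that $gZ$ induces $\phi^i$ on $X$ for some $i$. Lemma~\ref{l:lift} gives $g\rho(x)g^{-1}=\rho(\phi^i(x))$ for every $x\in X$, so $V^{[i]}\cong V$ as $X$-modules. By Fact~\ref{fact2}, $f$ divides $i$ when $X=R$, and $2f$ divides $i$ when $X=T$. In both cases $\phi^i$ is trivial on $X$, and hence $gZ\in\cent SR=1$.
\end{proof}

The next lemma is well known, see~\cite[Section~4.5 and Table~3.5.B]{KL}, but it has a short direct proof.

\begin{lemma}\label{l:maximal}
The group $R$ is a maximal subgroup of $T$.
\end{lemma}
\begin{proof}
Since the norm $\F^*\to\F_q^*$ is surjective, the transvections in $T$ are the maps $t_v:x\mapsto x+(x,v)v$, where $v\ne0$ and $(v,v)=0$. Moreover $gt_vg^{-1}=t_{gv}$ for $g\in T$. Fix $\xi\in\F\setminus\F_q$ and write $v=v_1+\xi v_2$ with $v_1,v_2\in W_0$. Then
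$$(v,v)=(\xi+\bar\xi)\beta(v_1,v_2),$$
so $(v,v)=0$ if and only if $\beta(v_1,v_2)=0$. If $v_1$ and $v_2$ are linearly dependent, then $v$ is a scalar multiple of a vector of $W_0$, and $t_v\in R$. By Witt's theorem, $R$ is transitive on the linearly independent pairs $(v_1,v_2)$ with $\beta(v_1,v_2)=0$. Hence all transvections in $T\setminus R$ are conjugate under $R$.

Let $R\le X\le T$. If $X$ contains a transvection outside $R$, then $X$ contains every transvection of $T$, and $X=T$. Otherwise the transvections in $X$ generate $R$. Then $R\unlhd X$, and $X=R$ by Lemma~\ref{l:normalizers}.
\end{proof}

\begin{theorem}\label{thrm:invariant}
Every non-trivial $R$-invariant subgroup of $S$ contains $R$.
\end{theorem}
\begin{proof}
Suppose not, and let $X$ be a counterexample of least order. Then $X$ has no $R$-invariant subgroups other than $1$ and $X$. In particular, $X$ is characteristically simple. Let $\hat X$ be the preimage of $X$ in $\SU(V)$; it is normalized by $\rho(R)$. We consider three cases.

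\smallskip

\noindent\textsc{Case 1:} $X$ is an elementary abelian $2$-group.

\smallskip

\noindent As $Z$ is central of odd order, $\hat X=Y\times Z$, where $Y\ne 1$ is the unique Sylow $2$-subgroup of $\hat X$. The space $C$ of vectors fixed by $Y$ is an $R$-submodule of $V$, and $C\ne V$. The $2$-group $Y$ acts on the non-zero space $C^\perp$, so it fixes a non-zero vector of $C^\perp$. Thus $C\cap C^\perp\ne0$, contrary to Lemma~\ref{l:submodules}.

\smallskip

\noindent\textsc{Case 2:} $X$ is elementary abelian of odd order.

\smallskip

\noindent The centre ${\bf Z}(\hat X)$ has odd order, so $\K\otimes V$ is the direct sum of its common eigenspaces. There are at most $m$ of these, and $R$ permutes them. By Lemma~\ref{l:small}, each of them is an $R$-submodule. By Lemma~\ref{l:submodules}, every element of ${\bf Z}(\hat X)$ acts as a scalar on $V_1$ and as a scalar on $V_0$, and hence it centralizes $\rho(R)$. Now Lemma~\ref{l:normalizers} gives ${\bf Z}(\hat X)=Z$.

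For $x,y\in\hat X$, write $yxy^{-1}=\chi_x(y)x$, where $\chi_x(y)$ is a scalar. Each $\chi_x$ is a linear character of $\hat X$. Since ${\bf Z}(\hat X)=Z$, we have $\chi_x=\chi_{x'}$ only when $xZ=x'Z$. So the elements of a transversal of $Z$ in $\hat X$ are common eigenvectors, with distinct characters, for the conjugation action of $\hat X$ on $\mathrm{End}(V)$. They are therefore linearly independent, and $|X|\le m^2$. By Lemma~\ref{l:small}, $R$ centralizes $X$. This contradicts Lemma~\ref{l:normalizers}.

\smallskip

\noindent\textsc{Case 3:} $X$ is a direct product of $j\ge1$ non-abelian simple groups.

\smallskip

\noindent From $2^j\le|S|\le q^{2m^2}$ we get $j\le2fm^2$. By Lemma~\ref{l:small}, $R$ normalizes each simple factor, and so $j=1$. As $R$ is perfect, Fact~\ref{fact3} shows that $R$ induces inner automorphisms on $X$, that is,
$$R\le X\times\cent SX.$$
Let $\alpha_1:R\to X$ and $\alpha_2:R\to\cent SX$ be the two projections. The map $\alpha_1$ is non-trivial because $\cent SR=1$, and $\alpha_2$ is non-trivial because $R\nleq X$. By Lemma~\ref{l:lift}, the homomorphism $(r_1,r_2)\mapsto\alpha_1(r_1)\alpha_2(r_2)$ lifts to $\pi:R\times R\to\SU(V)$, and $\pi(r,r)=\rho(r)$ for every $r\in R$.

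Regard $\K\otimes V$ as a module for $R\times R$ through $\pi$. Each composition factor is an outer tensor product $U_1\otimes U_2$ of irreducible $\K R$-modules. As $m<d^2$, Fact~\ref{fact2}~\eqref{mod1} implies that $U_1$ or $U_2$ is trivial. On the other hand, neither $R\times1$ nor $1\times R$ acts trivially on all composition factors, because their images under $\pi$ are not $2$-groups. Hence there is a composition factor on which only $R\times 1$ acts non-trivially, and another on which only $1\times R$ does. Both restrict to non-trivial irreducible modules for the diagonal subgroup. However, the diagonal subgroup acts through $\rho$, so it has only one non-trivial composition factor, namely $\K\otimes V_0$. This is the final contradiction.
\end{proof}

\section{Embeddings of $T$ in $S$ fixing $R$}\label{sec:embeddings}

In this section we determine the set $\Psi$ of Hypothesis~\ref{hyp}. We begin with two kinds of automorphisms of $S$ that fix $R$ pointwise.

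For $\lambda\in\F^*$, let $c_\lambda\in\GL(V)$ act as $\lambda$ on $V_1$ and as the identity on $V_0$. Then $c_\lambda$ centralizes $\rho(R)$. As $V_1^\perp=V_0$, we have $c_\lambda\in\GU(V)$ if and only if $\lambda^{q+1}=1$. In that case, conjugation by $c_\lambda$ induces an automorphism of $S$.

Next, let $\kappa$ be the semilinear involution of $V$ given by $\kappa(x\wedge y):=\bar x\wedge\bar y$. We have $(\kappa u,\kappa v)=\overline{(u,v)}$ for $u,v\in V$, so conjugation by $\kappa$ induces an automorphism of $S$. Moreover $\kappa\rho(t)\kappa=\rho(\bar t)$ for $t\in T$, so this automorphism also fixes $R$ pointwise.

Set $\rho_0(t):=\rho(t)$ and $\rho_1(t):=\rho(\bar t)$. These representations afford the $T$-modules $V$ and $V^{[f]}$. For $\varepsilon\in\{0,1\}$ and $\lambda^{q+1}=1$, define $\psi_{\lambda,\varepsilon}\in\Psi$ by
$$\psi_{\lambda,\varepsilon}(t):=c_\lambda\rho_\varepsilon(t)c_\lambda^{-1}Z.$$
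By construction, $\psi_{\lambda,\varepsilon}$ is the restriction to $T$ of an automorphism of $S$.

\begin{theorem}\label{thrm:count}
The $2(q+1)$ homomorphisms $\psi_{\lambda,\varepsilon}$ are distinct, and they are all the elements of $\Psi$.
\end{theorem}
\begin{proof}
Suppose that $\psi_{\lambda,\varepsilon}=\psi_{\lambda',\varepsilon'}$. By Lemma~\ref{l:lift}, $c_\lambda\rho_\varepsilon(t)c_\lambda^{-1}=c_{\lambda'}\rho_{\varepsilon'}(t)c_{\lambda'}^{-1}$ for every $t\in T$. As $V\not\cong V^{[f]}$, we get $\varepsilon=\varepsilon'$. Then $c_{\lambda/\lambda'}$ centralizes the absolutely irreducible group $\rho(T)$. So it is a scalar, and $\lambda=\lambda'$.

Now let $\psi\in\Psi$. By Lemma~\ref{l:lift}, $\psi$ lifts to $\pi:T\to\SU(V)$, and $\pi$ agrees with $\rho$ on $R$. Since $V_0$ is absolutely irreducible for $R$, the $\K T$-module afforded by $\pi$ has a composition factor of dimension at least $m-1>d$. By Fact~\ref{fact2}~\eqref{mod3}, this factor has dimension $m$, and the module is isomorphic to $\K\otimes V^{[i]}$ for some $0\le i<2f$. Restricting to $R$, we obtain $V_0^{[i]}\cong V_0$. Thus $i\in\{0,f\}$ by Fact~\ref{fact2}~\eqref{mod2}.

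Therefore $\pi$ is equivalent to $\rho_\varepsilon$ over $\K$ for some $\varepsilon\in\{0,1\}$. By the Noether--Deuring theorem, they are equivalent over $\F$. Choose $c\in\GL(V)$ with $\pi(t)=c\rho_\varepsilon(t)c^{-1}$ for every $t\in T$. As $\pi$ and $\rho_\varepsilon$ agree on $R$, the map $c$ centralizes $\rho(R)$. After multiplying $c$ by a scalar, we may suppose that $c=c_\lambda$ for some $\lambda\in\F^*$.

It remains to prove that $\lambda^{q+1}=1$. Since $\pi(T)\le\SU(V)$, the Hermitian form $\langle u,v\rangle:=(cu,cv)$ is invariant under $\rho_\varepsilon(T)$. This group is absolutely irreducible, so $\langle\cdot,\cdot\rangle$ is a scalar multiple of $(\cdot,\cdot)$. The two forms agree on the non-degenerate subspace $V_0$, and hence they are equal. Thus $c_\lambda\in\GU(V)$ and $\psi=\psi_{\lambda,\varepsilon}$.
\end{proof}

\begin{corollary}\label{cor:count}
We have $|\Psi|=2(q+1)$, and $\nor S{\psi(T)}=\psi(T)$ for every $\psi\in\Psi$.
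\end{corollary}
\begin{proof}
Theorem~\ref{thrm:count} gives the cardinality of $\Psi$, and it shows that each $\psi(T)$ is the image of $T$ under an automorphism of $S$. Now apply Lemma~\ref{l:normalizers}.
\end{proof}

\section{Proof of Theorem~\ref{thrm:main}}\label{sec:proof}

The groups $R$ and $T$ are non-abelian simple by Fact~\ref{fact1}. In Hypothesis~\ref{hyp}, condition~(a) is Lemma~\ref{l:maximal}, condition~(b) is Theorem~\ref{thrm:invariant}, and condition~(c) follows from Lemma~\ref{l:normalizers} and Corollary~\ref{cor:count}. Since $|\Psi|=2(q+1)$, Theorem~\ref{thrm:criterion} gives $\mathcal{O}_G(S)\cong\mathcal{M}_{2q+3}$. \qed

\begin{remark}{\rm
The same construction does not work for odd $q$. The equality $\cent SR=1$ requires that $q+1$ divides $m$, and then $\gcd(q+1,d/2)=\gcd(q+1,d)$. For odd $q$, this implies that $\mathrm{PSp}_d(q)$ has index $2$ in its normalizer in $\PSU_d(q)$, see~\cite[Proposition~4.5.6]{KL}. So Hypothesis~\ref{hyp}~(a) fails.}
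\end{remark}

\section{Application to lattice representation problems}\label{sec:application}

Let $n=2^k+3$ with $k\ge2$.

\subsection{Proof of Theorem~\ref{thrm:appl} (\ref{appl1})--(\ref{appl3})}
Part~\eqref{appl1} is Theorem~\ref{thrm:main} with $q=2^{k-1}$. Let $G$ and $S$ be the groups obtained there.

Consider the finite algebra whose elements are the left cosets of $S$ in $G$, with one unary operation $xS\mapsto gxS$ for each $g\in G$. Its congruences are the $G$-invariant partitions of the set of cosets, and these form a lattice isomorphic to $\mathcal{O}_G(S)$. This proves~\eqref{appl2}.

Finally, take an outer action of $G$ on the hyperfinite $\mathrm{II}_1$ factor $\mathcal{R}$. The subfactor $\mathcal{R}\rtimes S\subset\mathcal{R}\rtimes G$ is irreducible of index $|G:S|$. By the Galois correspondence for outer actions (see~\cite{Wat}), its intermediate subfactors are the crossed products $\mathcal{R}\rtimes K$ with $K\in\mathcal{O}_G(S)$. This proves~\eqref{appl3}. \qed

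\subsection{Proof of the last assertion of Theorem~\ref{thrm:appl}}
Suppose that $n$ is in the list~\eqref{eq:list}. The number $n-1=2(2^{k-1}+1)$ is twice an odd integer greater than $1$, so it is not a prime power. Nor is it equal to $(r^t+1)/(r+1)=1-r+\cdots+r^{t-1}$ with $t$ odd, because this number is odd. Hence $n-2=2^k+1=p^a$ for some odd prime $p$ and some $a\ge1$.

If $a$ is even, then $p^{a/2}-1$ and $p^{a/2}+1$ are both powers of $2$, so $p^a=9$ and $k=3$. If $a$ is odd, then $(p^a-1)/(p-1)$ is an odd divisor of $2^k$, so $a=1$. In this case $2^k+1$ is prime, and $k$ is a power of $2$. \qed

\end{document}
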